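\documentclass{amsart}
\usepackage{mathrsfs,amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\para#1{\vskip .4\baselineskip\noindent{\bf #1}}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Averaging without Ergodicity for Systems with FBm]{Averaging without Ergodicity for Mixed Fast-Slow Systems Driven by Fractional Brownian Motion with Any Hurst Index Below $1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study systems on a compact manifold in which a fast flow or diffusion is perturbed by fractional Brownian motion (fBm) with Hurst index $H\in(0,\frac12)$. The fast motion must preserve a smooth volume, but it need not be ergodic, mixing or integrable, and it may depend on the slow variables. Under a non-degeneracy condition on the noise, we prove an averaging principle. The slow variables are the first integrals of Sobolev class, and their finite-dimensional distributions converge to those of a Markov process whose generator contains the power $1-2H$ of the fast generator. The result includes the range $H\le\frac14$, where the noise must be cut off at short times unless its vector fields commute. We find the critical size of the cut-off. At that size the limit acquires additional Brownian noise along the Lie brackets of these fields, with an explicit intensity.
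\end{abstract}
\maketitle

\section{Introduction}\label{s1}
A fractional Brownian motion (fBm) with Hurst index $H\in(0,1)$ is a centred Gaussian process whose increments are stationary with variance $|t-s|^{2H}$. Equations driven by several independent copies are solved by Young integration when $H>\frac12$ and by rough path theory when $H>\frac14$ \cite{CQ,FV}. For $H\le\frac14$ the L\'evy areas of the natural approximations diverge, so the noise has to be cut off at short times unless the vector fields that it drives commute. We fix $H\in(0,\frac12)$. For $\eta\ge0$, let $B^{H,\eta}$ be the centred Gaussian process with $B^{H,\eta}_0=0$ and
\begin{equation}\label{cov}
\E\big[|B^{H,\eta}_t-B^{H,\eta}_s|^2\big]=(|t-s|+\eta)^{2H}-\eta^{2H}.
\end{equation}
This is fBm when $\eta=0$, and a semimartingale when $\eta>0$.

Let $M$ be a compact smooth manifold without boundary. Let $V_0,\dots,V_r$ and $F_0,\dots,F_m$ be smooth vector fields on $M$, regarded also as first order operators; $r=0$ is allowed. We consider the mixed system
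\begin{equation}\label{sys}
\begin{split}
dZ^\eps_t={}&\frac1\eps V_0(Z^\eps_t)\,dt+\frac1{\sqrt\eps}\sum_{k=1}^rV_k(Z^\eps_t)\circ dW^k_t\\
&+F_0(Z^\eps_t)\,dt+\eps^{\frac12-H}\sum_{j=1}^mF_j(Z^\eps_t)\circ dB^j_t .
\end{split}
\end{equation}
Here the $W^k$ are standard Brownian motions (Bm), the $B^j$ are copies of $B^{H,\eps\delta}$ with $\delta=\delta(\eps)\in[0,1)$, and all these processes are independent. Solutions are understood as limits of piecewise linear approximations of the noise; see Lemma \ref{wp}. The usual fast-slow system is the case $Z^\eps=(X^\eps,Y^\eps)$, with the $F_j$ moving $X^\eps$ and the $V_k$ moving $Y^\eps$. We do not assume such a splitting.

The fast motion is the stochastic flow
\[
d\phi_t=V_0(\phi_t)\,dt+\sum_{k=1}^rV_k(\phi_t)\circ dW^k_t,
\qquad\text{with generator}\quad L=V_0+\frac12\sum_{k=1}^rV_k^2 .
\]
Put $F_j^t=\E[\phi_t^*F_j]$, where $\phi_t^*$ denotes pull-back, and $F_{ij}=[F_i,F_j]$. Our assumptions are as follows.
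\begin{description}
\item[(H1)] $L$ has an invariant probability measure $\mu$ with a smooth positive density.
\item[(H2)] Let $\mathscr G$ be the group generated by the flows of $V_0,\dots,V_r$. At every $z\in M$, the tangent space is spanned by the vectors $(h^*X)(z)$, where $h\in\mathscr G$ and $X$ is one of the fields $V_k$ $(0\le k\le r)$ or $F_j^t-F_j$ $(1\le j\le m,\ t>0)$.
\item[(H3)] $\delta(\eps)\to0$ as $\eps\to0$. Moreover, either $F_1,\dots,F_m$ commute, in which case we put $\theta=0$, or the following limit exists and is finite:
\[
\theta=H^2\lim_{\eps\to0}\ \eps\int_{\delta(\eps)}^1s^{4H-2}\,ds .
\]
\end{description}
The measure in (H1) need not be ergodic or unique. Condition (H2) will make the averaged equation elliptic; it is made explicit in Remarks \ref{r2} and \ref{r3}.

We write $\la\cdot,\cdot\ra$ for the inner product of $L^2(\mu)$ and $\|\cdot\|_s$ for the norm of the $L^2$-Sobolev space $\mathsf H^s$ on $M$. The slow variables are the elements of
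\[
\V=\{f\in\mathsf H^1:\ V_kf=0\text{ for }0\le k\le r\}.
\]
Let $\mathscr I$ be the $\sigma$-field generated by $\V$, and let $\Pi=\E_\mu[\,\cdot\,|\mathscr I]$. The averaged equation is
\begin{equation}\label{ave}
\partial_tu=\Pi\Big(\frac{\Gamma(2H+1)}2\sum_{j=1}^mF_j(-L)^{1-2H}F_j+\theta\sum_{1\le i<j\le m}F_{ij}^2+F_0\Big)u .
\end{equation}
We interpret it weakly. For a vector field $X$ put $X'g=\dv_\mu(gX)$. Define
\[
\nu(d\lambda)=\frac{H\lambda^{-1-2H}}{\Gamma(1-2H)}\,d\lambda,\qquad
\mathfrak a_\lambda(g,\tilde g)=\la-\lambda L(\lambda-L)^{-1}g,\tilde g\ra\qquad(\lambda>0).
\]
Since $\int_0^\infty\frac{\lambda s}{\lambda+s}\nu(d\lambda)=\frac12\Gamma(2H+1)s^{1-2H}$, equation (\ref{ave}) corresponds to the following bilinear form on $\V$:
\begin{equation}\label{form}
\mathcal E(u,f)=\sum_{j=1}^m\int_0^\infty\mathfrak a_\lambda(F_ju,F_j'f)\,\nu(d\lambda)+\theta\sum_{i<j}\la F_{ij}u,F_{ij}'f\ra-\la F_0u,f\ra .
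\end{equation}
By Lemma \ref{gard}, this form generates a semigroup $\bar P_t$ on $L^2(\mathscr I)$.

The letter $C$ stands for constants that may vary from one occurrence to the next and never depend on $\eps$. Our main result is the following.

\begin{thm}\label{main}
Let $0<H<\frac12$ and suppose that {\rm(H1)--(H3)} hold. Let $Z_0^\eps$ be independent of the noise, with law $\rho\,d\mu$ for a fixed probability density $\rho$. Then $\bar P_t$ is a Markov semigroup, and the following statements hold.

{\rm(i)} For every bounded measurable $\varphi:M\to\R$ and every $t>0$,
\[
\lim_{\eps\to0}\E\bigg[\Big|\int_0^t(\varphi-\Pi\varphi)(Z^\eps_s)\,ds\Big|^2\bigg]=0 .
\]

{\rm(ii)} For bounded $\mathscr I$-measurable $\varphi_1,\dots,\varphi_n$ and $0\le t_1<\dots<t_n$,
\[
\lim_{\eps\to0}\E\Big[\prod_{i=1}^n\varphi_i(Z^\eps_{t_i})\Big]
=\int_M\rho\,\bar P_{t_1}\big(\varphi_1\bar P_{t_2-t_1}(\varphi_2\cdots\bar P_{t_n-t_{n-1}}\varphi_n)\big)\,d\mu .
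\]
\end{thm}

\begin{rem}\label{r1}
For non-commuting fields, (H3) reads as follows.
\begin{itemize}
\item If $H>\frac14$, then $\theta=0$ always, and we may take $\delta=0$.
\item If $H=\frac14$, then $\theta=\frac1{16}\lim\eps\log(1/\delta)$.
\item If $H<\frac14$, then $\theta=\frac{H^2}{1-4H}\lim\eps\,\delta^{4H-1}$.
\end{itemize}
Thus for $H<\frac14$ the limit does not depend on the cut-off as long as $\eps^{1/(1-4H)}\ll\delta\ll1$. This range is sharp whenever some $F_{ij}$ does not annihilate $\V$, because the form (\ref{form}) then depends on $\theta$.
\end{rem}

\begin{rem}\label{r2}
Let $M=M_1\times M_2$ with $M_2$ connected. Suppose that the $F_j(x,y)$ are tangent to $M_1$, and that the $V_k(x,y)$ are tangent to $M_2$ and make $L$ elliptic in $y$. This is the fully coupled fast-slow system. Here (H1) holds with $\mu=\mu^x(dy)\,dx$, where $\mu^x$ is the invariant law of the frozen equation. Moreover $\V=\mathsf H^1(M_1)$, and $\Pi$ is integration against $\mu^x$. Condition (H2) holds if, for every $x$ and every covector $p\neq0$ at $x$, one of the functions $y\mapsto p\cdot F_j(x,y)$, $1\le j\le m$, is not constant. In that case $X^\eps$ converges to the diffusion whose generator appears in (\ref{ave}).
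\end{rem}

\begin{rem}\label{r3}
Let $M=\mathbb T^d$, $r=0$ and $F_j=\partial_j$ for $1\le j\le d$, and let $V_0$ be any smooth divergence-free field. Then (H2) holds unless there are a vector $p\ne0$ and an orbit on which both $p\cdot V_0$ and its gradient vanish. The theorem applies with $\delta=0$ for every $H<\frac12$, and it requires no knowledge of the ergodic components of $V_0$. For example, it covers the Arnold--Beltrami--Childress (ABC) flows with non-zero parameters whose equilibria are non-degenerate. Appendix A verifies (H2) in these examples.
\end{rem}

\begin{rem}
The theorem concerns absolutely continuous initial laws and finite-dimensional distributions. We do not prove tightness in path space. We also do not treat $\theta=\infty$, or cut-offs other than (\ref{cov}).
\end{rem}

Stochastic averaging goes back to Khasminskii \cite{Kh}. Pei, Inahama and Xu \cite{PIX1}, whose paper is our starting point, proved mean square averaging for a slow equation driven by fBm with $H>\frac12$ and coupled to a dissipative fast diffusion. They treated $H\in(\frac13,\frac12]$ in \cite{PIX2}. In both papers the coefficient of the fBm does not depend on the fast variable. For $H>\frac12$, Hairer and Li \cite{HL1} allowed such a dependence, Li and Sieber \cite{LS} allowed a fractional fast motion, and fluctuations were described in \cite{LPSY}.

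The closest earlier work is that of Hairer and Li \cite{HL2}. They found the scaling $\eps^{\frac12-H}$ and the operator $(-L)^{1-2H}$, and proved convergence of flows on $\R^d$. They assume that $H>\frac13$ and that the fast process is exponentially mixing and receives no feedback from the slow one. For equations without a fast variable and $H\le\frac14$, Hairer \cite{Ha} showed that suitably weakened, mollified fractional noise produces a diffusion along Lie brackets. The term with $\theta$ in (\ref{ave}) is an instance of that mechanism.

When the fast motion is not ergodic, the classical theory is that of Freidlin and Wentzell \cite{FW}, for white noise; see \cite{BR} for an approach by Dirichlet forms. The role of Sobolev first integrals for white noise appears in \cite{BHN,CKRZ}. For coloured noise, Yan \cite{Ya} treated planar Hamiltonian systems with fast Markovian forcing, and Gomez, Iyer, Le and Novikov \cite{GILN} treated a one-well oscillator with algebraically decorrelating forcing.

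The results on fBm quoted above rely on mixing of the fast motion and on a rough path or Young solution theory. Theorem \ref{main} needs no mixing, allows feedback, and holds for arbitrarily small $H$. Our proof writes the noise as a superposition of Ornstein--Uhlenbeck processes, in the spirit of \cite{CC}, and uses perturbed test functions \cite{Ku}. The usual expansion of such a test function requires higher derivatives of the slow variable, whereas here only one is available. We replace the expansion by a product of Doss--Sussmann transformations \cite{Su}, one for each dyadic time scale, and prove a Poincar\'e inequality adapted to this product.

Section \ref{s2} collects the tools. Section \ref{s3} shows that (\ref{sys}) and (\ref{ave}) are well posed. Section \ref{s4} proves Theorem \ref{main}. Appendix A deals with (H2), and Appendix B proves the Poincar\'e inequality.

\section{Preliminaries}\label{s2}
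Adjoints are taken in $L^2(\mu)$. For vector fields we have $X^*=-X'$ and $[X,Y]'=[X',Y']$. By (H1), the field $A=V_0-\frac12\sum_{k\ge1}(\dv_\mu V_k)V_k$ is divergence free, and
\begin{equation}\label{L}
L=A-\frac12\sum_{k=1}^rV_k^*V_k,\qquad L^*=-A-\frac12\sum_{k=1}^rV_k^*V_k .
\end{equation}
These operators generate mutually adjoint contraction semigroups $P_t$ and $P_t^*$ on $L^2(\mu)$. Both semigroups preserve $C^\infty(M)$, which is therefore a core for $L$ and for $L^*$. In particular,
\begin{equation}\label{diss}
\la-Ly,y\ra=\frac12\sum_{k=1}^r\|V_ky\|_0^2\qquad\text{for }y\in\operatorname{Dom}(L).
\end{equation}

Next we describe the approximations of the noise. The measure $\nu^\delta(d\lambda)=e^{-\delta\lambda}\nu(d\lambda)$ satisfies
\begin{equation}\label{mix}
2\int_0^\infty(1-e^{-\lambda t})\,\nu^\delta(d\lambda)=(t+\delta)^{2H}-\delta^{2H}.
\end{equation}
Let $\nu_\eps$ be a finitely supported measure on $(0,\infty)$. A \emph{mode} $n$ consists of an atom $\lambda_n$ of $\nu_\eps$, of mass $a_n^2$, and an index $j(n)\in\{1,\dots,m\}$. Let $N$ be the number of modes. Write $F_{(n)}=F_{j(n)}$ and $\kappa=\sqrt\eps$. Take independent stationary Ornstein--Uhlenbeck processes $x_n(t)$ with covariance $e^{-\lambda_n|t|/\eps}$, independent of $W$ and $Z_0$, and consider
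\begin{equation}\label{fin}
dZ=\Big(\frac1\eps V_0+F_0\Big)(Z)\,dt+\frac1\kappa\sum_{k=1}^rV_k(Z)\circ dW^k+\kappa\sum_na_nF_{(n)}(Z)\circ dx_n .
\end{equation}
By (\ref{mix}), this approximates (\ref{sys}) when $\nu_\eps$ approximates $\nu^\delta$.

\begin{defn}\label{adm}
A family $(\nu_\eps)$ is \emph{admissible} if the following hold.

(a) $\nu_\eps\to\nu$ vaguely on $(0,\infty)$, and $\nu_\eps((2^b,2^{b+1}])\le C2^{-2bH}$ for all $b\in\mathbb Z$.

(b) If $F_1,\dots,F_m$ do not commute, then, for every $\Lambda\in2^{\mathbb N}$,
\[
\eps\int_{(1,\infty)}\lambda^{1-2H}\nu_\eps(d\lambda)\le C,\qquad
\eps\iint_{(\Lambda,\infty)^2}\frac{\lambda\lambda'}{\lambda+\lambda'}\,\nu_\eps(d\lambda)\nu_\eps(d\lambda')\to\theta .
\]
\end{defn}

Finally we introduce transport along paths. Let $\omega$ be a piecewise smooth path in $\R^m$, with length $|\omega|$ and total increment $\Delta\omega$. Let $T_\omega(t)$ be the operator of composition with the flow of the time-dependent field $\kappa\dot\omega\cdot F=\kappa\sum_{j\ge1}\dot\omega_jF_j$, and let $T_\omega$ be its terminal value. Thus $\dot T_\omega(t)=\kappa T_\omega(t)\,\dot\omega\cdot F$. Following $\omega$ by $\omega'$ gives $T_\omega T_{\omega'}$, and reversing $\omega$ gives $T_\omega^{-1}$. Put $S_\omega=T_\omega^*$. By Gronwall's inequality, $T_\omega^{\pm1}$ and $S_\omega^{\pm1}$ have norm at most $Ce^{C\kappa|\omega|}$ on $\mathsf H^s$, for each integer $s\ge0$.

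If $K$ is a differential operator of order $k$ with smooth coefficients, then
\[
\frac d{dt}\,S_\omega(t)^{-1}KS_\omega(t)=\kappa\,S_\omega(t)^{-1}[\dot\omega\cdot F',K]\,S_\omega(t),
\]
and the commutator again has order at most $k$. Using this identity twice, we get
\begin{equation}\label{tay}
\big\|S_\omega^{-1}KS_\omega-K-\kappa[\Delta\omega\cdot F',K]\big\|_{\mathsf H^{s+k}\to\mathsf H^s}\le C(\kappa|\omega|)^2e^{C\kappa|\omega|}.
\end{equation}

\section{Existence and Uniqueness for the Original and Averaged Equations}\label{s3}
We use the following facts on Gaussian rough paths; see \cite[Theorem 10.9]{FH} and \cite[Chapters 11, 12 and 15]{FV}. Consider centred Gaussian processes on $[0,T]$ with independent components and stationary increments. Suppose that their variance functions are concave, non-decreasing, and uniformly bounded by $Ct^{1/\varrho}$ for some $\varrho\in[1,2)$. Then each process has a canonical rough path lift. This lift is the limit of piecewise linear interpolations, and it is the Stratonovich lift for a semimartingale. If the variance functions converge pointwise, the lifts converge in law in $p$-variation for $p>2\varrho$. The solution flow of an equation with smooth coefficients on $M$ is a continuous function of the lift, with values in $C([0,T];\operatorname{Diff}^1(M))$.

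\begin{lem}\label{wp}
Suppose that {\rm(H3)} holds. For small $\eps$, equation (\ref{sys}) generates a flow of diffeomorphisms. There are finitely supported measures $\nu_{\eps,J}$ such that the corresponding flows of (\ref{fin}) converge to it in law in $C([0,T];\operatorname{Diff}^1(M))$ as $J\to\infty$. The family $(\nu_{\eps,J(\eps)})$ is admissible whenever $J(\eps)$ is large enough.
\end{lem}
\para{Proof:} Divide each interval $(2^b,2^{b+1}]$ with $|b|\le J$ into $J$ equal parts, and move the $\nu^\delta$-mass of each part to its right endpoint. This defines $\nu_{\eps,J}$. Let $\sigma^2(t)$ be the variance function of $\eps^{\frac12-H}B^j$. The variance function of the corresponding noise in (\ref{fin}) is concave and increasing, is at most $\sigma^2(2t)$, and converges to $\sigma^2(t)$.

The facts above therefore apply, with $\varrho=1$ if $\delta>0$, and with $\varrho=1/(2H)$ if $\delta=0$ and $H>\frac14$. In the remaining case the $F_j$ commute. The substitution $Z_t=\exp(\eps^{\frac12-H}B_t\cdot F)(\tilde Z_t)$ then gives an equation for $\tilde Z$ driven by $W$ alone, whose coefficients are smooth functions of $B_t$ and $\tilde Z_t$. Its flow depends continuously in probability on $B\in C([0,T];\R^m)$, by the stability theory of stochastic flows \cite{Kun}. This proves the first two assertions.

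For the last one it suffices to check that the measures $\nu^{\delta(\eps)}$ satisfy (a) and (b). Condition (a) is clear. With $\lambda=st$ and $\lambda'=s(1-t)$, the double integral in (b) becomes
\[
\frac{H^2}{\Gamma(1-2H)^2}\int_{2\Lambda}^\infty s^{-4H}e^{-\delta s}\int_{\Lambda/s}^{1-\Lambda/s}(t(1-t))^{-2H}\,dt\,ds .
\]
This is bounded if $H>\frac14$. The inner integral tends to $\Gamma(1-2H)^2/\Gamma(2-4H)$ as $s\to\infty$. Hence for $H\le\frac14$ the expression is asymptotic to $H^2\int_\delta^1s^{4H-2}ds$ as $\delta\to0$. The single integral in (b) is a multiple of $\int_1^\infty s^{-4H}e^{-\delta s}ds$, which has the same order. Now (b) follows from (H3). \qed

\begin{lem}\label{gard}
Suppose that {\rm(H1)} and {\rm(H2)} hold. There is $c>0$ such that, for all $u,f\in\V$,
\[
|\mathfrak a_\lambda(F_ju,F_j'f)|\le C(\lambda\wedge1)\|u\|_1\|f\|_1,\qquad
\mathcal E(u,u)\ge c\|u\|_1^2-C\|u\|_0^2 .
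\]
Consequently $\mathcal E$ generates a strongly continuous semigroup $\bar P_t$ on $L^2(\mathscr I)$. For large $\alpha$ and $\varphi\in L^2(\mathscr I)$, the function $u=\int_0^\infty e^{-\alpha t}\bar P_t\varphi\,dt$ is the unique element of $\V$ such that
\begin{equation}\label{res}
\alpha\la u,f\ra+\mathcal E(u,f)=\la\varphi,f\ra\qquad\text{for all }f\in\V.
\end{equation}
\end{lem}
\para{Proof:} Put $\|g\|_V=\|g\|_0+\sum_{k=0}^r\|V_kg\|_0$ and $y=\lambda(\lambda-L)^{-1}g$. Then $\|y\|_0\le\|g\|_0$ and $-Ly=\lambda(g-y)$, so $|\mathfrak a_\lambda(g,\tilde g)|\le2\lambda\|g\|_0\|\tilde g\|_0$. By (\ref{L}) and (\ref{diss}),
\begin{align*}
\mathfrak a_\lambda(g,\tilde g)&=\la y,A\tilde g\ra+\frac12\sum_{k\ge1}\la V_ky,V_k\tilde g\ra,\\
\mathfrak a_\lambda(g,g)&=\lambda\|L(\lambda-L)^{-1}g\|_0^2+\frac12\sum_{k\ge1}\|V_ky\|_0^2 .
\end{align*}
Comparing these identities for $\tilde g=g$ gives $\|V_ky\|_0\le C\|g\|_V$ for $k\ge1$. Therefore
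\[
|\mathfrak a_\lambda(g,\tilde g)|\le C(\lambda\wedge1)\|g\|_V\|\tilde g\|_V .
\]
For $u\in\V$ we have $V_kF_ju=[V_k,F_j]u$. Hence $\|F_ju\|_V\le C\|u\|_1$, and also $\|(F_j'-F_j)u\|_V\le C\|u\|_0$. This proves the first bound. Since $\lambda\wedge1$ is $\nu$-integrable, it also gives
\[
\mathcal E(u,u)\ge\sum_j\int_{1/2}^1\lambda\|L(\lambda-L)^{-1}F_ju\|_0^2\,\nu(d\lambda)-C\|u\|_1\|u\|_0 .
\]
For smooth $\psi$ and $\lambda\in[\frac12,1]$,
\[
|\la u,F_j'L^*\psi\ra|=|\la L(\lambda-L)^{-1}F_ju,(\lambda-L^*)\psi\ra|\le2\|L(\lambda-L)^{-1}F_ju\|_0\|(1-L^*)\psi\|_0 .
\]
The lower bound for $\mathcal E$ now follows from Lemma \ref{reg} in Appendix A.

The space $\V$ is closed in $\mathsf H^1$ and stable under composition with smooth Lipschitz functions of several variables. It is therefore dense in $L^2(\mathscr I)$. The remaining assertions are the Lax--Milgram theorem and the generation theorem for closed forms \cite[Chapter 1]{Ou}. \qed

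\section{Proof of Main Result}\label{s4}
For bounded measurable $\varphi$, the map $\Phi\mapsto\varphi\circ\Phi$ is continuous from $\operatorname{Diff}^1(M)$ to $L^1(\mu)$. The quantities in Theorem \ref{main} are thus expectations of bounded continuous functionals of the flow. By Lemma \ref{wp}, it is enough to prove the theorem for (\ref{fin}) with an admissible family. Constants below do not depend on $N$.

There are four steps. We first construct the test functions and prove an energy estimate. We then identify the contribution of the modes with bounded rates, which gives the fractional power of $L$. Next we treat the remaining modes, which give the Lie brackets. Finally we pass from resolvents to finite-dimensional distributions.

The pair $(Z,x)$ is a diffusion on $M\times\R^N$, and the law of $x(t)$ is the standard Gaussian measure $\gamma$. Its semigroup $P^\eps_t$ has the generator
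\[
\G=\kappa^{-2}L+\kappa^{-2}\sum_n\lambda_n(\nabla_n^2-x_n\nabla_n)+F_0,\qquad
\nabla_n=\partial_n+\kappa a_nF_{(n)},
\]
where $\partial_n=\partial/\partial x_n$. From now on $\la\cdot,\cdot\ra$ is the inner product of $L^2(\mu\otimes\gamma)$, while $\|\cdot\|_s$ still refers to the variable $z$ only. With $\nabla_n'=\partial_n+\kappa a_nF_{(n)}'$, integration by parts gives
\begin{equation}\label{ibp}
\la\nabla_nw,g\ra=\la w,x_ng-\nabla_n'g\ra .
\end{equation}

Let $\mathscr S$ be the class of bounded smooth functions on $M\times\R^N$ whose derivatives grow at most exponentially in $|x|$. For $w\in\mathscr S$ put
\begin{gather*}
p_k=\kappa^{-1}V_kw\quad(1\le k\le r),\qquad q_n=\kappa^{-1}\sqrt{\lambda_n}\,\nabla_nw,\\
d_w(x)=\Big(\sum_k\|p_k(\cdot,x)\|_0^2+\sum_n\|q_n(\cdot,x)\|_0^2\Big)^{1/2},\qquad \N(w)=\|d_w\|_{L^{3/2}(\gamma)}.
\end{gather*}
Let $\|\cdot\|_*$ be the norm of $L^5(\gamma;L^2(\mu))$. The inequalities of H\"older and Minkowski give
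\begin{equation}\label{cs}
|\la p_k,g\ra|\le\N(w)\|g\|_*,\qquad\Big|\sum_n\la q_n,g_n\ra\Big|\le\N(w)\Big(\sum_n\|g_n\|_*^2\Big)^{1/2}.
\end{equation}
By (\ref{ibp}),
\begin{equation}\label{weak}
-\la\G w,g\ra=-\kappa^{-2}\la w,L^*g\ra+\kappa^{-1}\sum_n\sqrt{\lambda_n}\la q_n,\nabla_n'g\ra+\la w,F_0'g\ra .
\end{equation}
The first term on the right equals $\kappa^{-2}\la w,Ag\ra+\frac1{2\kappa}\sum_k\la p_k,V_kg\ra$. In that form, (\ref{weak}) also holds when $g$ is only of class $\mathsf H^1$ in $z$.

\para{Step 1: The test functions and a priori estimates.}
Fix $\Lambda=2^{b_0}$ with $b_0\in\mathbb N$. Call a mode \emph{low} if $\lambda_n\le\Lambda$, and \emph{high} otherwise. For $b\ge b_0$, the $b$-th \emph{block} consists of the modes with $2^b<\lambda_n\le2^{b+1}$. Define $\zeta^b\in\R^m$ by letting $\zeta_j^b$ be the sum of $a_nx_n$ over the modes of this block with $j(n)=j$. Put
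\[
\zeta=\sum_{b\ge b_0}\zeta^b,\qquad\ell_b=\sum_{b'\ge b}|\zeta^{b'}|,\qquad\ell=\ell_{b_0}.
\]
By Definition \ref{adm}(a), for all $p\ge1$,
\begin{equation}\label{len}
\|\ell_b\|_{L^p(\gamma)}\le C\sqrt p\,2^{-bH}.
\end{equation}
Let $\omega(x)$ be the polygonal path with successive sides $\zeta^{b_0},\zeta^{b_0+1},\dots$, and set
\[
S=S_{\omega(x)}=\cdots e^{-\kappa\zeta^{b_0+1}\cdot F'}e^{-\kappa\zeta^{b_0}\cdot F'} .
\]

An $x$-dependent operator of order $k$ is said to be $O(c)$ if its norm from $\mathsf H^{s+k}$ to $\mathsf H^s$ is at most $C_{p,s}\,c$ in $L^p(\gamma)$, for all $p<\infty$ and all integers $s\ge0$. We use the same notation for smooth $x$-dependent functions, measured in $\mathsf H^s$. By (\ref{tay}) and (\ref{len}), $S^{\pm1}=O(1)$, $\zeta=O(\Lambda^{-H})$, and
\begin{equation}\label{exp}
S^{-1}KS=K+\kappa[\zeta\cdot F',K]+O(\kappa^2\Lambda^{-2H})
\end{equation}
for each fixed differential operator $K$, uniformly in $\Lambda$. Also $S-I=O(\kappa)$ as an operator of order one. By density, $\|Sg-g\|_*\to0$ for every $g\in L^2(\mu)$.

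For high modes $n,l$, put $c_{nl}=1,\frac12$ or $0$ according as the block of $l$ is above, equal to, or below that of $n$. Thus $c_{nl}+c_{ln}=1$. Write $F_{(ln)}=[F_{(l)},F_{(n)}]$.

\begin{lem}\label{conn}
There are first order operators $R_n$ such that
\[
\nabla_n'(Sg)=S(\partial_ng+\kappa a_nR_ng).
\]
For low $n$, $R_n=S^{-1}F_{(n)}'S=F_{(n)}'+O(\kappa)$. For high $n$,
\begin{equation}\label{Rn}
R_n=\kappa\sum_{l\ \mathrm{high}}c_{nl}a_lx_lF_{(ln)}'+O(\kappa^2\lambda_n^{-H})=O(\kappa\lambda_n^{-H}),
\end{equation}
and $R_n=0$ if the $F_j$ commute.
\end{lem}
\para{Proof:} The operator $S$ does not depend on the low variables, which settles the first case. Let $n$ belong to the $b$-th block. Write $S=S_+S_-$, where $S_-$ is the product of the factors with index less than $b$, and put $X=\kappa\zeta^b\cdot F'$. Duhamel's formula for $\partial_ne^{-X}$ gives the asserted identity with
\[
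R_n=S_-^{-1}\Big(S_+^{-1}F_{(n)}'S_+-\int_0^1e^{tX}F_{(n)}'e^{-tX}\,dt\Big)S_- .
\]
This vanishes if the fields commute. In general, (\ref{tay}) shows that the expression in parentheses equals
\[
\kappa\Big[\Big(\tfrac12\zeta^b+\sum_{b'>b}\zeta^{b'}\Big)\cdot F',F_{(n)}'\Big]
\]
up to an error of size $C\kappa^2\ell_b^2e^{C\kappa\ell}$. Conjugation by $S_-$ changes the leading term by at most $C\kappa^2\ell_b\ell e^{C\kappa\ell}$. Now use (\ref{len}). \qed

\medskip
Admissibility and Lemma \ref{conn} imply that, for $f\in\mathsf H^1$ and dyadic $0<\Lambda'\le\Lambda$,
\begin{equation}\label{sums}
\begin{split}
\sum_{\lambda_n\le\Lambda'}\lambda_na_n^2\|SR_nf\|_*^2&\le C(\Lambda')^{1-2H}\|f\|_1^2,\\
\sum_{n\ \mathrm{high}}\lambda_na_n^2\|SR_nf\|_*^2&\le C\|f\|_1^2 .
\end{split}
\end{equation}
The next statement is the Poincar\'e inequality mentioned in the introduction. It is proved in Appendix B. Note that no derivative of $g$ appears in it.

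\para{Claim:} \emph{There is $\Lambda_0$ such that the following holds for $\Lambda\ge\Lambda_0$ and small $\eps$, with $C$ independent of $\Lambda$. If $w\in\mathscr S$, and $g$ has mean zero with respect to the high variables, then}
\begin{equation}\label{poin}
|\la w,Sg\ra|\le C\kappa\,\N(w)\|g\|_* .
\end{equation}

From now on $\Lambda\ge\Lambda_0$. For $f\in\V$, formula (\ref{weak}) and Lemma \ref{conn} give
\begin{equation}\label{dec}
-\la\G w,Sf\ra=\mathbf A_1+\mathbf A_2+\mathbf A_3+\mathbf A_4,
\end{equation}
where
\begin{align*}
\mathbf A_1&=\kappa^{-2}\la w,ASf\ra+\frac1{2\kappa}\sum_k\la p_k,V_kSf\ra,&
\mathbf A_2&=\sum_{n\ \mathrm{low}}\sqrt{\lambda_n}a_n\la q_n,SR_nf\ra,\\
\mathbf A_3&=\sum_{n\ \mathrm{high}}\sqrt{\lambda_n}a_n\la q_n,SR_nf\ra,&
\mathbf A_4&=\la w,F_0'Sf\ra .
\end{align*}

\begin{lem}\label{apr}
For $w\in\mathscr S$ and $f\in\V$,
\begin{align}
|\mathbf A_1|&\le C\Lambda^{-H}(\|w\|_\infty+\N(w))\|f\|_1,\label{A1}\\
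|\la\G w,Sf\ra|&\le C_\Lambda(\|w\|_\infty+\N(w))\|f\|_1,\label{bd}\\
\N(w)^2&\le C\|w\|_\infty(\|w\|_\infty+\|\G w\|_\infty),\label{en}
\end{align}
where $C$ does not depend on $\Lambda$.
\end{lem}
\para{Proof:} Since $Af=V_kf=0$, formula (\ref{exp}) gives
\[
ASf=\kappa S[\zeta\cdot F',A]f+O(\kappa^2\Lambda^{-2H})f,\qquad V_kSf=O(\kappa\Lambda^{-H})f,
\]
with remainders of order one. The function $[\zeta\cdot F',A]f$ has mean zero in the high variables, so (\ref{poin}) applies to it. Together with (\ref{cs}), this proves (\ref{A1}). Then (\ref{bd}) follows from (\ref{cs}) and (\ref{sums}).

For (\ref{en}), take $\Lambda=\Lambda_0$. The function $S1$ is a Jacobian, so $S1\ge e^{-C\kappa\ell}$ and $\int S1\,d\mu=1$. Pair $S1$ with the identity
\[
\sum_kp_k^2+2\sum_nq_n^2=\G(w^2)-2w\G w .
\]
By H\"older's inequality and (\ref{len}), the left side gives at least $c\,\N(w)^2$. Apply (\ref{bd}) to $w^2$ with $f=1$, and note that $\N(w^2)\le2\|w\|_\infty\N(w)$. We obtain
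\[
c\,\N(w)^2\le C\|w\|_\infty(\|w\|_\infty+\N(w))+2\|w\|_\infty\|\G w\|_\infty .
\]
As $\N(w)$ is finite, (\ref{en}) follows. \qed

\para{Step 2: The limit of $\mathbf A_2$.}
In Steps 2 and 3 we consider functions $w=w^\eps\in\mathscr S$ such that, along a sequence $\eps\to0$,
\begin{equation}\label{hyp}
\|w\|_\infty+\|\G w\|_\infty\le C,\qquad\int w\,d\gamma\rightharpoonup\bar w\quad\text{weakly in }L^2(\mu).
\end{equation}
Then $\N(w)\le C$ by (\ref{en}). In these two steps, the constants in $O(\cdot)$ may depend on $\Lambda$ and on the test functions.

Let $g=O(1)$ be polynomial in $x$ and smooth in $z$. Use $\kappa^2Sg$ as a test function in (\ref{weak}). The terms containing $\G w$, $F_0$ and $R_n$ are $O(\kappa^2)$, the last ones by (\ref{cs}) and the bounds leading to (\ref{sums}). Hence
\begin{equation}\label{test}
\la w,L^*Sg\ra=\kappa\sum_n\sqrt{\lambda_n}\la q_n,S\partial_ng\ra+O(\kappa^2).
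\end{equation}

\begin{lem}\label{low}
Under (\ref{hyp}) we have $\bar w\in\V$. For $f\in\V$,
\[
\limsup_{\eps\to0}\Big|\mathbf A_2-\sum_j\int_{1/\Lambda}^\Lambda\mathfrak a_\lambda(F_j\bar w,F_j'f)\,\nu(d\lambda)\Big|\le C\Lambda^{H-\frac12}\|f\|_1,
\]
where $C$ does not depend on $\Lambda$.
\end{lem}
\para{Proof:} Taking $g=\psi\in C^\infty(M)$ in (\ref{test}) gives $\la\bar w,L^*\psi\ra=0$. Thus $\bar w\in\operatorname{Dom}(L)$ and $L\bar w=0$. By (\ref{diss}), $V_k\bar w=0$ for $k\ge1$, and then also for $k=0$.

Next let $\psi_j(\lambda)$, $1\le j\le m$, be step functions of $\lambda$ with values in $C^\infty(M)$ that vanish outside $(1/\Lambda,\Lambda]$. Write $\psi_{(n)}=\psi_{j(n)}(\lambda_n)$, and take $g=\sum_n\lambda_na_nx_n\psi_{(n)}$ in (\ref{test}). By (\ref{exp}),
\[
L^*Sg=SL^*g+\kappa S[\zeta\cdot F',L^*]g+O(\kappa^2).
\]
Since $g$ depends only on low variables, (\ref{poin}) shows that the pairing of the middle term with $w$ is $O(\kappa^2)$. Therefore
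\[
\kappa^{-1}\sum_n\lambda_na_n\la w,x_nSL^*\psi_{(n)}\ra=\sum_n\lambda_n^{3/2}a_n\la q_n,S\psi_{(n)}\ra+O(\kappa).
\]
For low $n$ and $\chi\in C^\infty(M)$, formula (\ref{ibp}) reads
\[
\kappa^{-1}\la w,x_nS\chi\ra=\lambda_n^{-1/2}\la q_n,S\chi\ra+a_n\la w,F_{(n)}'S\chi\ra .
\]
Insert this with $\chi=L^*\psi_{(n)}$ and use $\nu_\eps\to\nu$. We find
\begin{equation}\label{key}
\lim_{\eps\to0}\sum_n\sqrt{\lambda_n}a_n\la q_n,S(\lambda_n-L^*)\psi_{(n)}\ra
=\sum_j\int\lambda\la\bar w,F_j'L^*\psi_j(\lambda)\ra\,\nu(d\lambda).
\end{equation}

First take $\psi_j(\lambda)=\psi\,\mathbf 1_{(1/2,1]}(\lambda)$ for one value of $j$, and zero for the others. By (\ref{cs}), we get
\[
|\la\bar w,F_j'L^*\psi\ra|\le C\sup_{1/2\le\lambda\le1}\|(\lambda-L^*)\psi\|_0\le C\|(1-L^*)\psi\|_0 .
\]
Lemma \ref{reg} now shows that $\bar w\in\V$.

Finally fix $\eta>0$. Since $C^\infty(M)$ is a core for $L^*$, we can choose the step functions so that $\|(\lambda-L^*)\psi_j(\lambda)-F_j'f\|_0\le\eta$ on $(1/\Lambda,\Lambda]$. Then
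\[
\|L^*\psi_j(\lambda)-L^*(\lambda-L^*)^{-1}F_j'f\|_0\le2\eta .
\]
So the right side of (\ref{key}) is within $C_\Lambda\eta$ of the sum of integrals in the lemma. The sum on the left side is within $C_\Lambda(\eta+\kappa)$ of the part of $\mathbf A_2$ with $\lambda_n>1/\Lambda$, by (\ref{cs}) and Lemma \ref{conn}. The rest of $\mathbf A_2$ is at most $C\Lambda^{H-\frac12}\|f\|_1$, by (\ref{sums}). Let $\eta\to0$. \qed

\para{Step 3: The limit of $\mathbf A_3$.}
\begin{lem}\label{high}
Under (\ref{hyp}), for $f\in\V$,
\[
\lim_{\eps\to0}\mathbf A_3=\theta\sum_{i<j}\la F_{ij}\bar w,F_{ij}'f\ra .
\]
\end{lem}
\para{Proof:} If the fields commute, both sides vanish. Otherwise, Definition \ref{adm}(b) gives
\begin{equation}\label{beta}
\kappa^2\sum_n\lambda_n^{1-2H}a_n^2\le C .
\end{equation}
Here and in the rest of this proof, sums run over high modes. Choose smooth functions $\psi_{ij}=-\psi_{ji}$ with $\|\psi_{ij}-F_{ij}'f\|_0\le\eta$, and write $\psi_{(ln)}=\psi_{j(l)j(n)}$. By (\ref{cs}), (\ref{Rn}) and (\ref{beta}), $\mathbf A_3$ differs by at most $C(\eta+\kappa)$ from
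\[
\mathbf B=\kappa\sum_n\sqrt{\lambda_n}\Big\la q_n,S\Big(a_n\sum_lc_{nl}a_lx_l\psi_{(ln)}\Big)\Big\ra .
\]

We split the expression in parentheses into a gradient and a divergence-free part. Put $e_{nl}=\lambda_l/(\lambda_n+\lambda_l)$ and
\[
\sigma_n=a_n\sum_le_{nl}a_lx_l\psi_{(ln)},\qquad
\chi=\frac12\sum_{n,l}(c_{nl}-e_{nl})a_na_lx_nx_l\psi_{(ln)} .
\]
Both $c_{nl}-e_{nl}$ and $\psi_{(ln)}$ are antisymmetric in $(n,l)$, whereas $\lambda_ne_{nl}$ is symmetric. It follows that
\begin{equation}\label{hodge}
a_n\sum_lc_{nl}a_lx_l\psi_{(ln)}=\partial_n\chi+\sigma_n,\qquad\partial_n\sigma_n=0,\qquad\sum_n\lambda_nx_n\sigma_n=0 .
\end{equation}
By Definition \ref{adm}(a) and the equivalence of moments of Gaussian polynomials, $\sigma_n=O(a_n\lambda_n^{-H})$ and $\chi=O(1)$. Moreover, $\chi$ has mean zero in the high variables.

The gradient part is negligible. Indeed, (\ref{test}), (\ref{exp}) and (\ref{poin}) give
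\[
\kappa\sum_n\sqrt{\lambda_n}\la q_n,S\partial_n\chi\ra=\la w,SL^*\chi\ra+O(\kappa)=O(\kappa).
\]
For the other part we use (\ref{ibp}), Lemma \ref{conn} and (\ref{hodge}):
\[
\kappa\sum_n\sqrt{\lambda_n}\la q_n,S\sigma_n\ra=\sum_n\lambda_n\la\nabla_nw,S\sigma_n\ra=-\kappa\sum_n\lambda_na_n\la w,SR_n\sigma_n\ra .
\]
By (\ref{Rn}) and (\ref{beta}), this equals $-\la w,SQ\ra+O(\kappa)$, where
\[
Q=\kappa^2\sum_n\lambda_na_n^2\sum_{l,l'}c_{nl'}e_{nl}\,a_la_{l'}x_lx_{l'}F_{(l'n)}'\psi_{(ln)}=O(1).
\]
By (\ref{poin}), we may replace $Q$ by its mean at a cost $O(\kappa)$. That mean is
\[
\int Q\,d\gamma=\kappa^2\sum_{n,l}c_{nl}\frac{\lambda_n\lambda_l}{\lambda_n+\lambda_l}a_n^2a_l^2\,F_{(ln)}'\psi_{(ln)} .
\]
Apart from $c_{nl}$, the summand is symmetric in $(n,l)$, so $c_{nl}$ can be replaced by $\frac12$. By Definition \ref{adm}(b), the mean converges to $\theta\sum_{i<j}F_{ij}'\psi_{ij}$. Hence
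\[
\lim_{\eps\to0}\mathbf B=-\theta\sum_{i<j}\la\bar w,F_{ij}'\psi_{ij}\ra=\theta\sum_{i<j}\la F_{ij}\bar w,\psi_{ij}\ra .
\]
Letting $\eta\to0$ finishes the proof. \qed

\para{Step 4: Convergence of the semigroups and conclusion.}
Under (\ref{hyp}) we have $\mathbf A_4\to-\la F_0\bar w,f\ra$ and $\la\G w,Sf-f\ra\to0$. Insert these limits, (\ref{A1}), and Lemmas \ref{low} and \ref{high} into (\ref{dec}), and then let $\Lambda\to\infty$. We obtain
\begin{equation}\label{lim}
\bar w\in\V,\qquad\lim_{\eps\to0}\la-\G w,f\ra=\mathcal E(\bar w,f)\quad\text{for all }f\in\V .
\end{equation}

For uniformly bounded measurable functions $\varphi^\eps$ on $M\times\R^N$ and $\varphi\in L^\infty(\mathscr I)$, write $\varphi^\eps\rightsquigarrow\varphi$ if $\la\varphi^\eps,f\ra\to\la\varphi,f\ra$ for all $f\in L^2(\mathscr I)$. This convergence is preserved under multiplication by elements of $L^\infty(\mathscr I)$.

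\begin{lem}\label{sg}
If $\varphi^\eps\rightsquigarrow\varphi$, then $P_t^\eps\varphi^\eps\rightsquigarrow\bar P_t\varphi$ for every $t\ge0$. Moreover, for $0\le s<t$ and every $g\in L^2(\mu)$,
\begin{equation}\label{int}
\lim_{\eps\to0}\int_s^t\la P_\tau^\eps\varphi^\eps,g\ra\,d\tau=\int_s^t\la\bar P_\tau\varphi,g\ra\,d\tau .
\end{equation}
\end{lem}
\para{Proof:} For fixed $\eps$, the process $(Z,x)$ is given by a flow of diffeomorphisms, so it preserves absolute continuity of laws. Each of the quantities in question is therefore continuous under bounded almost everywhere convergence of $\varphi^\eps$. Thus we may assume that $\varphi^\eps$ is smooth with bounded derivatives. Differentiating the flow, whose coefficients are affine in $x$, shows that $u(t)=P_t^\eps\varphi^\eps$ belongs to $\mathscr S$, locally uniformly in $t$.

For large $\alpha$, put $w=\int_0^{1/\eps}e^{-\alpha t}u(t)\,dt$. Then
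\[
\G w=\alpha w-\varphi^\eps+e^{-\alpha/\eps}u(1/\eps),
\]
so every sequence $\eps\to0$ has a subsequence satisfying (\ref{hyp}). By (\ref{lim}), the limit $\bar w$ solves (\ref{res}). Hence the Laplace transforms of the uniformly bounded functions $t\mapsto\la u(t),g\ra$ converge to that of $\la\bar P_t\varphi,g\ra$, for all large $\alpha$. The corresponding exponentials span a dense subspace of $L^1(0,\infty)$, and (\ref{int}) follows.

Now take $w=\int_s^tu(\tau)\,d\tau$ with $0<t-s\le1$. Then $\|w\|_\infty\le C(t-s)$ and $\G w=u(t)-u(s)$. By (\ref{en}), $\N(w)\le C\sqrt{t-s}$. So (\ref{bd}) with $\Lambda=\Lambda_0$ gives
\[
|\la u(t)-u(s),f\ra|\le C(\sqrt{t-s}+\kappa)\|f\|_1\qquad\text{for }f\in\V.
\]
Together with (\ref{int}), this yields $\la u(t),f\ra\to\la\bar P_t\varphi,f\ra$ for every $t$. The same holds for $f\in L^2(\mathscr I)$, by density. \qed

\medskip
We can now prove Theorem \ref{main}. By Lemma \ref{sg}, $\bar P_t$ is positivity preserving and $\bar P_t1=1$. By truncation we may assume that $\rho$ is bounded. Write $\E_\rho$ for expectation when the initial density is $\rho$, so that $\E_\rho\le C\,\E_1$ on non-negative variables.

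For (ii), Lemma \ref{sg} and induction give
\[
v^\eps:=\varphi_1P^\eps_{t_2-t_1}(\varphi_2\cdots)\rightsquigarrow v:=\varphi_1\bar P_{t_2-t_1}(\varphi_2\cdots).
\]
The Markov property gives $\E_\rho[\prod_i\varphi_i(Z_{t_i+\tau})]=\la P^\eps_{t_1+\tau}v^\eps,\rho\ra$. This proves (ii) for $\rho=1$. In particular,
\[
\lim_{\eps\to0}\E_1\big[|\varphi_i(Z_{t_i+\tau})-\varphi_i(Z_{t_i})|^2\big]
=\big\la\bar P_{t_i}\big(\bar P_\tau\varphi_i^2-2\varphi_i\bar P_\tau\varphi_i+\varphi_i^2\big),1\big\ra,
\]
and the right side tends to zero as $\tau\to0$. For general $\rho$, we may therefore replace $\E_\rho[\prod_i\varphi_i(Z_{t_i})]$ by $h^{-1}\int_0^h\la P^\eps_{t_1+\tau}v^\eps,\rho\ra\,d\tau$. The error vanishes when we let $\eps\to0$ and then $h\to0$. Now (ii) follows from (\ref{int}).

For (i), it suffices to take $\rho=1$. Put $\psi=\varphi-\Pi\varphi$, so that $\psi\rightsquigarrow0$. The second moment in (i) equals
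\[
2\int_0^t\la P^\eps_sv_s^\eps,1\ra\,ds,\qquad\text{where}\quad v_s^\eps=\psi\int_0^{t-s}P^\eps_\tau\psi\,d\tau .
\]
Applying (\ref{int}) with $g=\psi f$ shows that $v^\eps_s\rightsquigarrow0$. The integral then tends to zero by Lemma \ref{sg} and dominated convergence. Theorem \ref{main} is proved. \qed

\section*{Appendix A: Non-degeneracy}
\setcounter{thm}{0}
\renewcommand{\thethm}{A.\arabic{thm}}
\begin{lem}\label{reg}
Suppose that {\rm(H1)} and {\rm(H2)} hold. Let $u\in L^2(\mu)$ satisfy $V_ku=0$ for $0\le k\le r$, in the sense of distributions. Assume that
\[
|\la u,F_j'L^*\psi\ra|\le K\|(1-L^*)\psi\|_0\qquad\text{for all }\psi\in C^\infty(M),\ 1\le j\le m .
\]
Then $u\in\V$ and $\|u\|_1\le C(\|u\|_0+K)$.
\end{lem}
\para{Proof:} Let $\chi$ be smooth, and take $\psi=\int_0^tP_s^*\chi\,ds$. The assumption gives
\[
|\la u,F_j'(P_t^*\chi-\chi)\ra|\le(t+2)K\|\chi\|_0 .
\]
For smooth $g$ we have $P_tF_jg=\E[(\phi_t^*F_j)(g\circ\phi_t)]$, and hence
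\[
\la g,F_j'P_t^*\chi\ra=\E\la g\circ\phi_t,(\phi_t^*F_j)'\chi\ra .
\]
This identity extends to $g\in L^2(\mu)$, because $\E\|g\circ\phi_t\|_0^2=\|g\|_0^2$ and the derivatives of the flow and its inverse have finite moments. Since $P_tu=u$, we also have $\E\|u\circ\phi_t-u\|_0^2=0$. Thus $\la u,F_j'P_t^*\chi\ra=\la u,(F_j^t)'\chi\ra$, and so
\[
\|(F_j^t-F_j)u\|_0\le(t+2)K .
\]

For $h\in\mathscr G$ we have $u\circ h=u$, so that $(h^*X)u=(Xu)\circ h$. Therefore each field $Y=h^*X$ in (H2) satisfies $\|Yu\|_0\le C_YK$. By compactness, finitely many of these fields span every tangent space. A partition of unity gives the result. \qed

\medskip
We now check (H2) in the examples of Section \ref{s1}. Suppose that a covector $p\neq0$ annihilates all the vectors in (H2) at some point.

In Remark \ref{r2}, the $V_k$ span the fast directions, so $p$ is a covector of $M_1$ at a point $x$. The group $\mathscr G$ fixes $x$ and acts transitively on the fibre over $x$. Hence each function $p\cdot F_j(x,\cdot)$ is invariant under the frozen semigroup. By ellipticity it is constant, which was excluded.

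In Remark \ref{r3}, the covector $p(t)=((D\phi_t)^{-1})^{\top}p$ must be constant in $t$, and $p\cdot V_0=0$ at the initial point. Since $\dot p(t)=-DV_0^\top p(t)$, both $p\cdot V_0$ and its gradient vanish along the orbit.

The ABC field is
\[
V_0=(a\sin z_3+c\cos z_2,\ b\sin z_1+a\cos z_3,\ c\sin z_2+b\cos z_1),\qquad abc\ne0 .
\]
If $p$ has at least two non-zero components, then $p\cdot V_0$ has isolated critical points. The orbit would then be a degenerate equilibrium. If $p=(1,0,0)$, then $\sin z_2=\cos z_3=0$ along the orbit. The equations $\dot z_2=\dot z_3=0$ then force $\sin z_1=\cos z_1=0$, which is impossible. The other two coordinate directions are treated in the same way.

\section*{Appendix B: The Proof of the Claim in Step 1}
We regard $w(x)=w(\cdot,x)$ as an element of $L^2(\mu)$, and put $\tilde w(x)=T_{\omega(x)}w(x)$, so that $\la w,Sg\ra=\la\tilde w,g\ra$. Let $x$ have law $\gamma$, and obtain $x'$ from $x$ by resampling the high variables independently. Since $g$ has mean zero in those variables,
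\[
\la w,Sg\ra=\E\int_M(\tilde w(x)-\tilde w(x'))\,g(x)\,d\mu .
\]
By H\"older's inequality, it is enough to prove that
\begin{equation}\tag{B.1}\label{B1}
\big(\E\|\tilde w(x')-\tilde w(x)\|_0^{5/4}\big)^{4/5}\le C\kappa\,\N(w).
\end{equation}
Put $\ell_*=\ell(x)+\ell(x')$.

A piecewise smooth path $y(t)$, $0\le t\le1$, in $\R^N$ has a \emph{projection} $\beta$ in $\R^m$, defined by $\beta_j=\sum_{j(n)=j}a_ny_n$. Differentiating $T_\beta(t)w(y(t))$ gives
\begin{equation}\tag{B.2}\label{B2}
T_\beta w(y(1))-w(y(0))=\int_0^1T_\beta(t)\sum_n\dot y_n(t)\,(\nabla_nw)(y(t))\,dt .
\end{equation}
We apply this to two paths. The first joins $x$ to $x'$. The second is a loop in the low variables, which corrects the failure of the flows to commute.

For the first path we use the Gaussian rotation of Maurey and Pisier \cite{Pi}. Keep the low variables fixed, and for high $n$ set
\[
y_n(t)=x_n\cos\frac{\pi t}2+x_n'\sin\frac{\pi t}2 .
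\]
Its projection $\beta$ has increment $\zeta(x')-\zeta(x)$ and length at most $C\ell_*$. Since $T_{\omega(x)}^{-1}T_{\omega(x')}T_\beta^{-1}=T_o$, where $o$ consists of $\omega(x)$ reversed, then $\omega(x')$, then $\beta$ reversed, we have
\begin{equation}\tag{B.3}\label{B3}
\tilde w(x')-\tilde w(x)=T_{\omega(x)}T_o\big(T_\beta w(x')-w(x)\big)+T_{\omega(x)}\big(T_ow(x)-w(x)\big).
\end{equation}
The path $o$ is closed, has length at most $C\ell_*$, and depends only on the high variables of $x$ and $x'$. All the transport operators involved have norm at most $Ce^{C\kappa\ell_*}$.

For each $t$, the point $y(t)$ has law $\gamma$. The high part of $\frac2\pi\dot y(t)$ is a standard Gaussian vector independent of $y(t)$. Since $\lambda_n\ge1$ for high modes,
\[
\E\Big[\Big\|\sum_n\dot y_n(t)(\nabla_nw)(y(t))\Big\|_0^2\,\Big|\,y(t)\Big]\le C\kappa^2d_w(y(t))^2 .
\]
By (\ref{B2}), (\ref{len}) and H\"older's inequality, the first term of (\ref{B3}) satisfies the bound (\ref{B1}).

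For the second term, parametrise $o$ at constant speed on $[0,1]$ with $o(0)=o(1)=0$. Let $c_*=\nu_\eps((\frac12,1])$, which is bounded below for small $\eps$. Define
\[
h_n(t)=c_*^{-1}a_n\,o_{j(n)}(t)\quad\text{if }\tfrac12<\lambda_n\le1,\qquad h_n(t)=0\quad\text{otherwise}.
\]
The path $x+h(t)$ starts and ends at $x$. Its projection is a translate of $o$, and $|h(t)|+|\dot h(t)|\le C\ell_*$. Hence (\ref{B2}) gives
\[
\|T_ow(x)-w(x)\|_0\le C\kappa\,\ell_*e^{C\kappa\ell_*}\int_0^1d_w(x+h(t))\,dt .
\]
Condition on the high variables of $x$ and $x'$. Then $h(t)$ is a deterministic shift of the low variables, whose law we denote by $\gamma_{\rm low}$. The Cameron--Martin formula and H\"older's inequality give
\[
\|d_w(\cdot+h(t))\|_{L^{5/4}(\gamma_{\rm low})}\le e^{C\ell_*^2}\|d_w\|_{L^{3/2}(\gamma_{\rm low})} .
\]
By (\ref{len}), $\|\ell_*\|_{L^p}\le C\sqrt p\,\Lambda^{-H}$ for all $p\ge1$. If $\Lambda_0$ is large enough, then $\ell_*e^{C\kappa\ell_*+C\ell_*^2}$ is therefore bounded in $L^{15/2}$, uniformly in $\Lambda\ge\Lambda_0$. H\"older's inequality in the high variables now gives the bound (\ref{B1}) for the second term of (\ref{B3}). The Claim follows. \qed

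\begin{thebibliography}{99}
\bibitem{BR} F. Barret and M. von Renesse, Averaging principle for diffusion processes via Dirichlet forms, \emph{Potential Anal.} 41 (2014), 1033--1063.
\bibitem{BHN} H. Berestycki, F. Hamel and N. Nadirashvili, Elliptic eigenvalue problems with large drift and applications to nonlinear propagation phenomena, \emph{Comm. Math. Phys.} 253 (2005), 451--480.
\bibitem{CC} P. Carmona and L. Coutin, Fractional Brownian motion and the Markov property, \emph{Electron. Comm. Probab.} 3 (1998), 95--107.
\bibitem{CKRZ} P. Constantin, A. Kiselev, L. Ryzhik and A. Zlato\v s, Diffusion and mixing in fluid flow, \emph{Ann. of Math.} 168 (2008), 643--674.
\bibitem{CQ} L. Coutin and Z. Qian, Stochastic analysis, rough path analysis and fractional Brownian motions, \emph{Probab. Theory Related Fields} 122 (2002), 108--140.
\bibitem{FW} M. I. Freidlin and A. D. Wentzell, \emph{Random Perturbations of Dynamical Systems}, 3rd ed., Springer, 2012.
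\bibitem{FH} P. K. Friz and M. Hairer, \emph{A Course on Rough Paths}, 2nd ed., Springer, 2020.
\bibitem{FV} P. K. Friz and N. B. Victoir, \emph{Multidimensional Stochastic Processes as Rough Paths}, Cambridge University Press, 2010.
\bibitem{GILN} C. Gomez, G. Iyer, H. Le and A. Novikov, An oscillator driven by algebraically decorrelating noise, arXiv:2107.07363.
\bibitem{Ha} M. Hairer, Renormalisation in the presence of variance blowup, arXiv:2401.10868.
\bibitem{HL1} M. Hairer and X.-M. Li, Averaging dynamics driven by fractional Brownian motion, \emph{Ann. Probab.} 48 (2020), 1826--1860.
\bibitem{HL2} M. Hairer and X.-M. Li, Generating diffusions with fractional Brownian motion, \emph{Comm. Math. Phys.} 396 (2022), 91--141.
\bibitem{Kh} R. Z. Khasminskii, On the principle of averaging the It\^o's stochastic differential equations, \emph{Kybernetika} 4 (1968), 260--279.
\bibitem{Kun} H. Kunita, \emph{Stochastic Flows and Stochastic Differential Equations}, Cambridge University Press, 1990.
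\bibitem{Ku} H. J. Kushner, \emph{Approximation and Weak Convergence Methods for Random Processes}, MIT Press, 1984.
\bibitem{LPSY} X.-M. Li, C. Piernot, S. Sobczak and K. Ying, Fluctuations from a random fractional averaging limit, arXiv:2512.08621.
\bibitem{LS} X.-M. Li and J. Sieber, Slow-fast systems with fractional environment and dynamics, \emph{Ann. Appl. Probab.} 32 (2022), 3964--4003.
\bibitem{Ou} E. M. Ouhabaz, \emph{Analysis of Heat Equations on Domains}, Princeton University Press, 2005.
\bibitem{PIX1} B. Pei, Y. Inahama and Y. Xu, Averaging principles for mixed fast-slow systems driven by fractional Brownian motion, arXiv:2001.06945.
\bibitem{PIX2} B. Pei, Y. Inahama and Y. Xu, Averaging principle for fast-slow system driven by mixed fractional Brownian rough path, \emph{J. Differential Equations} 301 (2021), 202--235.
\bibitem{Pi} G. Pisier, Probabilistic methods in the geometry of Banach spaces, in \emph{Probability and Analysis}, Lecture Notes in Math. 1206, Springer, 1986, 167--241.
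\bibitem{Su} H. J. Sussmann, On the gap between deterministic and stochastic ordinary differential equations, \emph{Ann. Probab.} 6 (1978), 19--41.
\bibitem{Ya} S. Yan, Fast-oscillating random perturbations of Hamiltonian systems, arXiv:2307.14597.
\end{thebibliography}

\end{document}
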